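\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\vep}{\varepsilon}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\Ht}{\operatorname{Ht}}

\title{Poissonian Local Statistics of $(\log n)^A$ in Every Short Arc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha>0$ and $A>1$. Lutsko and Technau proved that the correlations and the gap distribution of $(\alpha(\log n)^A \bmod 1)_{n\le N}$, taken over the whole circle, are Poissonian. We prove that this persists in every arc of length $W/N$ once $W$ outgrows all powers of $\log N$. For the correlations this condition on $W$ is also necessary. On the whole circle we find the second term of the gap distribution, which shows that the rate of convergence is exactly $(\log N)^{1-A}$. For $1<A<2$ we prove that the largest gap is $(\alpha A(\log N)^{A-1}+1+o(1))/N$.
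\end{abstract}

\section{Introduction}

A sequence in $\T=\R/\Z$ is \emph{uniformly distributed} if each fixed arc $J$ receives $(|J|+o(1))N$ of its first $N$ terms. Local statistics look at the same points on the finer scale $1/N$. They are nevertheless averages over the circle, and say nothing about any particular short arc. In this paper we ask how much of that averaging is needed. Fix $\alpha>0$ and $A>1$, and put
\[
 \omega(n):=\alpha(\log n)^A,\qquad x(n):=\omega(n)\bmod 1 .
\]

Order $x(1),\dots,x(N)$ cyclically, breaking ties by index, and let $d_N(n)$ be $N$ times the distance from $x(n)$ to its successor. The \emph{gap distribution} in a half-open arc $J\subseteq\T$ is
\[
 P(N,J,L):=\frac{\#\{n\le N:\ x(n)\in J,\ d_N(n)\le L\}}{N|J|},\qquad L\ge0 .
\]
Lutsko and Technau \cite{LT} proved that $P(N,\T,L)\to1-e^{-L}$, as for independent uniform points. Our first theorem finds this law in every arc that is expected to hold a large power of $\log N$ points. There is no exceptional set of arcs, of $N$, or of parameters.

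\begin{theorem}\label{thm:gaps}
For every $\vep>0$ there is $K$ such that, for all large $N$, all arcs $J$ with $N|J|\ge(\log N)^K$, and all $L\ge0$,
\[
 |P(N,J,L)-(1-e^{-L})|\le\vep .
\]
\end{theorem}

We deduce this from a statement about correlations, where we can determine the threshold exactly. Write $\langle y\rangle\in[-\frac12,\frac12)$ for the representative of $y\in\T$, and $[N]:=\{1,\dots,N\}$. For $m\ge2$ and $f\in C_c^\infty(\R^{m-1})$, the \emph{$m$-point correlation in $J$} is
\[
 R^{(m)}(N,J,f):=\frac1{N|J|}\sideset{}{^*}\sum_{\substack{\mathbf n\in[N]^m\\ x(n_1)\in J}}
 f\big(N\langle x(n_2)-x(n_1)\rangle,\dots,N\langle x(n_m)-x(n_1)\rangle\big),
\]
where the star restricts to tuples with distinct entries. For $J=\T$ this is the usual correlation, up to a unimodular change of variables in $f$.

\begin{theorem}\label{thm:corr}
Let $1\le W_N\le N$. The following are equivalent.
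\begin{itemize}
\item[(a)] For all $m\ge2$ and $f\in C_c^\infty(\R^{m-1})$, we have $R^{(m)}(N,J,f)\to\int f$ uniformly over all arcs $J$ of length $W_N/N$.
\item[(b)] $\log W_N/\log\log N\to\infty$.
\end{itemize}
Moreover, given $m$ and $\vep>0$, there is $K$ such that
\begin{equation}\label{eq:main}
 R^{(m)}(N,J,f)=\int_{\R^{m-1}}f+O\big((\log N)^{1-A+\vep}\big)\qquad\text{whenever }N|J|\ge(\log N)^K .
\end{equation}
\end{theorem}

The correlation theorem of \cite{LT} is statement (a) for $W_N=N$. Theorem \ref{thm:corr} permits, for instance, $W_N=(\log N)^{\log\log\log N}$. Independent uniform points cannot do better, since among $N$ of them some arc of length $1/N$ typically holds about $\log N/\log\log N$.

Next we return to the whole circle and measure how the sequence departs from the Poissonian model. The relevant parameter is
\[
 M:=N\omega'(N)=\alpha A(\log N)^{A-1}.
\]

\begin{theorem}\label{thm:rate}
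Uniformly for $L\ge0$,
\[
 P(N,\T,L)=1-e^{-L}+\frac{L(L-2)e^{-L}}{4M}+O\Big(\frac1{M^2}+\frac1{M\log N}\Big).
\]
\end{theorem}

\begin{theorem}\label{thm:max}
If $1<A<2$, then $\max_{n\le N}d_N(n)=M+1+O(1/M)$.
\end{theorem}

For independent points the maximum is asymptotic to $\log N$, so the extreme gaps are not Poissonian when $A<2$. For $A>2$ we have $M/\log N\to\infty$, and we expect the Poissonian answer. We prove no asymptotic for the largest gap when $A\ge2$. We also do not determine the shortest arcs in which the gap law alone holds. Section \ref{ss:nec} shows that it can fail when $N|J|$ is a small power of $\log N$, and our exponents $K$ are not explicit.

\medskip
\textbf{Previous Work:} Few explicit sequences have known local statistics. For $\alpha n^\theta$, Poissonian pair correlation was proved for $\theta<14/41$ by Lutsko, Sourmelidis and Technau \cite{LST}, for $\theta<43/117$ by Radziwi\l\l\ and Shubin \cite{RS}, and for $\theta<77/208$ by Wang \cite{Wang}. The $m$-point correlation is Poissonian for $\theta<1/(m^2+m-1)$ by \cite{LT2}, and a wider range is announced in \cite{Wang}. Yesha \cite{Yesha} treats the pair correlation of $\alpha n+\beta\log n$. Elkies and McMullen \cite{EM} found the non-Poissonian gap distribution of $\sqrt n$, and Browning and Vinogradov \cite{BV} supplied a rate. Peres and Yang \cite{PY} determined the order of the largest gap for almost every dilate of a lacunary integer sequence.

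Besides \cite{LT}, the work closest to ours is that of Marklof and Str\"ombergsson \cite{MS} on $\log_b n$. Following Barra and Gaspard \cite{BG}, they view that sequence as a superposition of arithmetic progressions, whose densities are rationally independent if $b$ is transcendental. This also gives them the gap distribution in fixed arcs. We start from the same picture. In our setting the number of progressions grows with $N$, and their densities vary along the circle, so rational relations do occur at some points. Controlling these relations is the main task. For $\alpha(\log n)^A$ we know of no earlier result on arcs of length $N^{-1+o(1)}$, on the second term, or on the largest gap. Our proofs do not use the results of \cite{LT}.

\subsection{Plan of Paper}

Each turn of the sequence around the circle, which we call a lap, is locally an arithmetic progression (Section \ref{s:laps}). The argument then has three steps.

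\begin{itemize}
\item[]\texttt{[Step 1]} We show that at \emph{every} point of the circle, deleting $(\log N)^\vep$ laps destroys all approximate relations of bounded length between the densities (Section \ref{s:exceptional}). This uses the determinant method of Bombieri and Pila \cite{BP} and of Pila and Wilkie \cite{PW}. Habegger \cite{Hab} extended that method to approximate solutions by means of polynomially bounded structures. We borrow this idea and prove the variant we need.

\item[]\texttt{[Step 2]} Poisson summation evaluates the correlations of the remaining laps, and H\"older's inequality bounds the effect of the deleted ones (Section \ref{s:count}). This gives \eqref{eq:main} and Theorem \ref{thm:gaps}.

\item[]\texttt{[Step 3]} We exclude much longer relations at \emph{most} points of the circle (Section \ref{s:long}). The largest gap calls for relations of length nearly $\log N$. For these we prove a non-divergence estimate in the spirit of Kleinbock and Margulis \cite{KM}, with an exponent that is linear in the dimension and independent of the degree. Section \ref{s:final} completes the proofs.
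\end{itemize}

\textbf{Notation:} We put $Q:=\log N$, $H:=\omega(N)=\alpha Q^A$ and $\gamma:=1/A$, so that $M=AH/Q$. The symbols $O$, $\ll$ and $\asymp$ have their usual meaning. Constants may depend on $\alpha$, $A$ and any parameters declared fixed, and $N$ is large in terms of these. We write $e(y):=e^{2\pi iy}$, $\|y\|:=|\langle y\rangle|$ and $\widehat f(\xi):=\int f(y)e(-\xi\cdot y)\rd y$. For vectors, $|\cdot|$ is the Euclidean or Hermitian norm.

\section{Preliminaries}

\emph{Definable} means definable in the expansion of the real field by restricted analytic functions and all real powers. The only non-algebraic functions we use in definitions are $\exp|_{[0,1]}$ and fixed powers $y^c$. Miller \cite{Miller} proved that this structure is o-minimal and polynomially bounded. We need the following consequences, in which $(Y_a)$ is a definable family of subsets of $\R^k$ and all bounds are uniform in $a$.

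\begin{itemize}
\item[(O1)] Each $Y_a$ has $O(1)$ connected components, and its boundary has dimension less than $k$ \cite[Chapters 3 and 4]{vdD}.
\item[(O2)] A definable function $\mu(T)$ that is positive for large $T$ satisfies $\mu(T)>T^{-K}$ for some $K$ and all large $T$ \cite{Miller}.
\item[(O3)] Fix integers $l,\beta\ge1$. If each $Y_a$ lies in $[-1,1]^k$ and has dimension at most $l$, then it is covered by the images of $O(1)$ maps $(0,1)^l\to\R^k$ of $C^\beta$-norm $O(1)$ \cite[Section 5]{PW}.
\end{itemize}

We also use Cartan's minimum modulus estimate.

\begin{lemma}[{\cite[Section 11.3]{Levin}}]\label{lem:cartan}
There is an absolute $c>0$ with the following property. Let $G\not\equiv0$ be holomorphic and satisfy $|G|\le e^\Delta|G(z_1)|$ on the disc $|z-z_1|\le2e\rho$, and let $0<\eta\le1$. Then $|G(z)|\ge(c\eta)^\Delta|G(z_1)|$ for $|z-z_1|\le\rho$, outside discs whose radii sum to at most $\eta\rho$.
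\end{lemma}

\section{Unwinding the Sequence}\label{s:laps}

Let $u(y):=(y/\alpha)^\gamma$, so that $g:=e^u$ is the inverse of $\omega$. With $\ell:=\log g'$ we have
\begin{equation}\label{eq:g}
 g'=\frac{u^{1-A}e^u}{\alpha A},\qquad \ell'(y)=\frac{\gamma u-1+\gamma}{y},\qquad \ell''(y)=-\frac{(1-\gamma)(\gamma u-1)}{y^2}.
\end{equation}
In particular $g(H)=N$ and $g'(H)=N/M$.

We represent points of the circle by $s\in[H-1,H]$. For $j\in\Z$, the $j$th \emph{lap} seen from $s$ is
\[
 \cL_j:=\{N(\omega(n)+j-s):n\in[N]\}=\{t: g(s-j+t/N)\in[N]\}.
\]
Taken together, with multiplicity, the laps form the $N$-periodic lift to $\R$ of the points $N(x(n)-s)$. The \emph{density} of the $j$th lap is
\[
 \lambda_j=\lambda_j(s):=g'(s-j)/N .
\]

Fix a small $c_0>0$. For $0\le y\le2c_0Q$, the number $u(H-My)=Q(1-Ay/Q)^\gamma$ lies between $Q-3y/2$ and $Q-y$. Hence, for $1\le X\le c_0Q$ and $0\le j\le MX$,
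\begin{equation}\label{eq:lambda}
 \frac{e^{-2X}}M\le\lambda_j\le\lambda_0\le\frac1M,\qquad \lambda_j\ll\frac{e^{-j/M}}M,\qquad \sum_{0\le i\le MX}\lambda_i=1+O\Big(\frac1M+e^{-X}\Big).
\end{equation}
The last estimate comes from comparing a monotone sum with an integral. For the same $j$, Taylor's theorem gives
\begin{equation}\label{eq:taylor}
 g(s-j+t/N)=g(s-j)+\lambda_jt+O(\lambda_jt^2/N),\qquad |t|\le N .
\end{equation}

Only the $O(H)$ laps with $-1\le j\le H+1$ meet $(-N,N)$. Since $\omega'$ eventually decreases to $0$, two points of one lap are at least $M$ apart. Once $X$ is chosen, we call the laps with $j>MX$ \emph{deep}. The points of a deep lap in $(-N,N)$ come from indices $n\le2Ne^{-X}$, so they are $\gg e^X$ apart.

\section{Isolating the Exceptional Laps}\label{s:exceptional}

This section proves the following.

\begin{proposition}\label{prop:every}
Fix $m\ge1$, $C\ge1$ and $\vep>0$. There is $K$ such that for every $s\in[H-1,H]$ there is a set $B$ of at most $Q^\vep$ integers with the following property. If $1\le l\le m$, if $j_1,\dots,j_l\in[0,CM\log Q]\setminus B$ are distinct integers, and if $r_i$ are integers with $0<|r_i|\le Q^C$, then
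\[
 |r_1\lambda_{j_1}(s)+\dots+r_l\lambda_{j_l}(s)|\ge Q^{-K}.
\]
\end{proposition}

A violation is an integer point $(\mathbf j,\mathbf r)$ in a thin definable set. We first sort such points into few classes. Then we show that $u(s-j_1)-u(s-j_2)$ is almost constant on each class, and that few pairs $(j_1,j_2)$ give almost the same value.

\subsection{Integer Points in Definable Sets}

The next two lemmas adapt the induction of \cite{PW}, using semialgebraic cells as in \cite{BvdD}.

\begin{lemma}\label{lem:det}
Fix $\vep>0$ and a definable family $(Y_a)$ of subsets of $\R^k$ of dimension less than $k$. There are $d,K$ such that, for all $a$ and $T\ge2$, the points of $\Z^k\cap[-T,T]^k$ within distance $T^{-K}$ of $Y_a$ lie on $O(T^\vep)$ algebraic hypersurfaces of degree at most $d$.
\end{lemma}

\begin{proof}
This is clear for bounded $T$, and follows from (O1) for $k=1$. Otherwise put $D=\binom{d+k}k$ and $\beta=\lfloor(D/2)^{1/(k-1)}\rfloor$. Since $\beta\gg d^{k/(k-1)}$, we can fix $d$ with $\vep\beta/(2k)\ge d+1$. Put $K=(d+1)D$.

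Parametrize $(2T)^{-1}Y_a\cap[-1,1]^k$ by (O3), and cut $(0,1)^{k-1}$ into $O(T^\vep)$ cubes of side at most $\sigma=T^{-\vep/k}$. Let $\phi$ be one of the maps, and let $\xi_1,\dots,\xi_D$ lie in one cube. Consider the $D\times D$ matrix $(\phi(\xi_i)^\nu)$, where $\nu$ runs over multi-indices of degree at most $d$. By Taylor expansion it is a matrix of rank at most $\beta^{k-1}\le D/2$, plus one with entries $O(\sigma^\beta)$. Its determinant is therefore $\ll\sigma^{\beta D/2}\le T^{-K}$.

If integer points $q_i$ satisfy $q_i=2T\phi(\xi_i)+O(T^{-K})$, it follows that $\det(q_i^\nu)\ll T^{dD-K}$. This integer vanishes for large $T$. So all the points belonging to one map and one cube lie on a single hypersurface of degree at most $d$.
\end{proof}

A \emph{$d$-curve} in $\R^n$, $n\ge2$, is a set $\{\mathbf y:p_{ii'}(y_i,y_{i'})=0\text{ for all }i<i'\}$, where the $p_{ii'}$ are non-zero real polynomials of degree at most $d$. It has dimension at most one. A \emph{$d$-arc} is a continuous path inside a $d$-curve.

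\begin{lemma}\label{lem:chain}
Fix $\vep>0$ and a definable family $(S_a)$ of subsets of $\R^n$. There are $d,K$ with the following property. If $T\ge2$ and $S_a\subseteq[-T,T]^n$, then $S_a\cap\Z^n$ is a union of $O(T^\vep)$ classes, and any two points in one class are joined by a chain of at most $T^K$ $d$-arcs in $S_a$.
\end{lemma}

\begin{proof}
We prove the assertion for $S_a\cap V_b\cap\Z^n$, uniformly in $a$ and $b$, where $(V_b)$ is any semialgebraic family of sets of dimension at most $k$. We induct on $k$. The case $k=0$ is clear, and $V_b=\R^n$ gives the lemma. By cell decomposition and the inductive hypothesis, we may assume that a coordinate projection $\pi:\R^n\to\R^k$ maps each $V_b$ homeomorphically onto an open set.

Let $U=\pi(S_a\cap V_b)$. Apply Lemma \ref{lem:det}, with $\vep/2$, to the boundaries $\partial U$, and let $K_1$ be the resulting exponent. The integer points whose projection is within $T^{-K_1}$ of $\partial U$ lie in $O(T^{\vep/2})$ sets $V_b\cap\{p\circ\pi=0\}$, with $p\ne0$ of bounded degree. These sets belong to a semialgebraic family of dimension less than $k$. The inductive hypothesis, with $\vep/2$, deals with them.

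The other points project into $\{y\in U:\operatorname{dist}(y,\partial U)>T^{-K_1}\}$. This set has $O(1)$ components, and each component defines one class. Take a grid of closed cubes of diameter $T^{-K_1}$. The cubes that meet a given component lie in $U$ and have connected union. So any two points of the component are joined by $O(T^{k(K_1+1)})$ segments in $U$. The lifts of these segments to $V_b$ are paths in $S_a$. They belong to a fixed semialgebraic family of sets of dimension at most one, so their projections to the coordinate planes lie on algebraic curves of bounded degree. Thus they are $d$-arcs for a fixed $d$.
\end{proof}

\subsection{Relations Along Algebraic Arcs}

Here $m\ge2$ is fixed. For $z_i>0$ we write $u_i:=z_i^\gamma$ and $v:=u_1-u_2$.

\begin{lemma}\label{lem:functional}
Let $z_1,\dots,z_m>0$ and $\rho_1,\dots,\rho_m$ be real analytic algebraic functions on an open interval, and put $\Theta_i=\rho_iu_i^{1-A}e^{u_i}$. If $\sum_i\Theta_i$ vanishes identically and no non-empty proper subsum does, then $v$ is constant.
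\end{lemma}

\begin{proof}
Let $\mathcal X$ be a compact Riemann surface on which the variable and all $z_i,\rho_i$ are meromorphic. Let $\mathcal K$ be the field of germs generated by the $u_i$ and the meromorphic functions on $\mathcal X$. It is closed under differentiation, and contains $u_i^{1-A}=u_i/z_i$ and $\Theta_i'/\Theta_i$.

Call $i$ and $i'$ equivalent if $\Theta_i/\Theta_{i'}\in\mathcal K$. Pairwise inequivalent $\Theta_i$ are linearly independent over $\mathcal K$. Indeed, differentiate a shortest relation and eliminate one term. The result must be trivial, so all terms have the same logarithmic derivative, which makes them equivalent. Hence the sum over each equivalence class vanishes, and there is only one class. In particular $e^v=p/q$, where $p,q$ are non-zero germs that are polynomials in the $u_i$ with meromorphic coefficients.

Let $\Sigma$ be the finite set of zeros and poles of the $z_i$. Continue this identity along any path in $\mathcal X\setminus\Sigma$ towards a point of $\Sigma$, with local coordinate $\zeta$. There $p$, $q$ and $v$ are finite sums of real powers of $\zeta$ times holomorphic functions. So each of them is zero or asymptotic to some $c\zeta^\nu$, on the universal cover of a punctured disc. It follows that $\operatorname{Re}v=O(\log1/|\zeta|)$. If $v\sim c\zeta^\nu$ with $\nu<0$, this fails on a ray where $c\zeta^\nu>0$. Thus every branch of $v$ is bounded near $\Sigma$.

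If $z_1$ and $z_2$ are constant we are done, so suppose that $z_1$, say, has a pole. Continuation around a loop sends $v$ to $\chi_1u_1-\chi_2u_2$, where $|\chi_1|=|\chi_2|=1$. Then $(\chi_1-\chi_2)u_1$ is bounded near that pole, so $\chi_1=\chi_2$. Therefore $|v|$ is a single-valued bounded subharmonic function on $\mathcal X\setminus\Sigma$. It is constant, and so is $v$.
\end{proof}

For $T\ge1$, $\delta\ge0$ and $\mathbf k\in[1,T]^m$, let $S(\mathbf k,T,\delta)$ consist of the $(\mathbf z,\boldsymbol\rho)\in\R^{2m}$ with $k_i^A\le z_i\le(k_i+1)^A$ and $|\rho_i|\le T$, such that
\[
 \Big|\sum_{i=1}^m\rho_iu_i^{1-A}e^{u_i-k_i}\Big|\le\delta
\]
while every non-empty proper subsum has modulus at least $1/T$. These compact sets form a definable family.

\begin{lemma}\label{lem:quant}
For each $d$ there is $K$ such that, for all large $T$ and all $\mathbf k\in[1,T]^m$, the function $v$ varies by less than $1/T$ on every $d$-arc in $S(\mathbf k,T,T^{-K})$.
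\end{lemma}

\begin{proof}
Consider the $\delta\ge0$ for which there are $\mathbf k\in[1,T]^m$ and a $d$-curve $\Gamma$ such that $v(\Gamma\cap S(\mathbf k,T,\delta))$ contains an interval of length $1/T$. Let $\mu(T)$ be the infimum of $1$ and all these $\delta$. The function $\mu$ is definable, so by (O2) it is enough to show that $\mu(T)>0$ for each $T$.

Suppose that $\mu(T)=0$. Take a sequence of such data with $\delta\to0$, and normalize the polynomials defining $\Gamma$ to have coefficient vectors of length one. Along a subsequence the polynomials, the vectors $\mathbf k$ and the intervals converge. By compactness we obtain $\mathbf k$ and a $d$-curve $\Gamma$ for which $v(\Gamma\cap S(\mathbf k,T,0))$ is infinite. But $\Gamma$ is a finite union of points and arcs with analytic algebraic parametrizations, and by (O1) so is $\Gamma\cap S(\mathbf k,T,0)$. By Lemma \ref{lem:functional}, $v$ is constant on each arc of the latter set. This is a contradiction.
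\end{proof}

\subsection{Pairs with a Given Difference}

For rational $A$ the level curves of $v$ are algebraic, so they need a separate count. We use the determinant method again.

\begin{lemma}\label{lem:pairs}
Fix $C\ge1$ and $\vep>0$. There is $K$ such that, for all $s\in[H-1,H]$ and $c\in\R$, only $O(Q^\vep)$ pairs of distinct integers $j,j'\in[0,CM\log Q]$ satisfy
\[
 |u(s-j')-u(s-j)-c|\le Q^{-K}.
\]
\end{lemma}

\begin{proof}
In this range $u=Q+O(\log Q)$ and $u'\asymp1/M$. Take $K>A$. Then $j$ determines $j'$, and by symmetry we may assume $1/M\ll c\ll\log Q$. It suffices to show that $O(1)$ solutions have $u(s-j)$ in any given interval of length $Q^{-\vep/2}$.

Let $b_0=\lceil A\rceil$, let $a_0$ be a large fixed integer, and put $n=a_0b_0$. The $n$ functions
\[
 \phi_{ab}(y)=y^{Aa}(1+y)^{Ab},\qquad 0\le a<a_0,\quad 0\le b<b_0,
\]
are linearly independent on $(0,\infty)$. Indeed, a non-zero polynomial of degree less than $b_0$ in $(1+y)^A$ vanishes at $y=0$ to order at most $b_0-1<A$. So in a non-trivial combination the part with the least $a$ dominates as $y\to0$.

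By analyticity and (O1), there is a fixed $n_1\ge n$ such that every non-trivial combination has fewer than $n_1$ positive zeros. Thus the matrix $(\phi_{ab}(y_i))$ has rank $n$ at any $n_1$ distinct positive points. By compactness and (O2), if these points lie in $[1,T]$ and are $1/T$-separated, some $n\times n$ minor has modulus at least $T^{-O(1)}$.

Suppose that our interval contains $n_1$ values $w_i=u(s-j_i)$ from solutions $(j_i,j_i')$. Apply the last statement with $y_i=w_i/c$ and $T=Q^{A+1}$. For some $n$ of the solutions, the determinant
\[
 \mathcal D=\det\big((\alpha w_i^A)^a(\alpha(w_i+c)^A)^b\big)
\]
satisfies $|\mathcal D|\ge Q^{-K_0}$, where $K_0$ does not depend on $K$.

The $k$th derivative of the function in column $(a,b)$ is $O(Q^{A(a+b)-k})$. Taking divided differences of the rows, and using $Aa_0\le n$, we get
\[
 \mathcal D\ll Q^{An(a_0+b_0)/2}\big(Q^{-1-\vep/2}\big)^{n(n-1)/2}\le Q^{\frac n2\left(Ab_0+1-\vep(n-1)/2\right)} .
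\]
For large $a_0$ this gives $|\mathcal D|\le1/2$. On the other hand, $\alpha w_i^A=s-j_i$ and $\alpha(w_i+c)^A=s-j_i'+O(Q^{A-K})$. So $\mathcal D$ is within $Q^{O(1)-K}$ of
\[
 \det\big((s-j_i)^a(s-j_i')^b\big)=\pm\det\big(j_i^a(j_i')^b\big)\in\Z .
\]
For large $K$ this contradicts $Q^{-K_0}\le|\mathcal D|\le1/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:every}]
We induct on $m$. The case $m=1$ follows from \eqref{eq:lambda}. Let $m\ge2$, and let $K'$ and $B'$ be given by the proposition for $m-1$, $C$ and $\vep/2$. We shall take $K\ge K'$.

Consider the violations $(\mathbf j,\mathbf r)$ of length $m$ that avoid $B'$. There are $O((\log Q)^m)$ possibilities for the integers $k_i=\lfloor u(s-j_i)\rfloor$, and we fix one. Put
\begin{equation}\label{eq:change}
 z_i=\frac{s-j_i}\alpha,\qquad \rho_i=\kappa_ir_i,\qquad\text{where }\kappa_i=\frac{e^{k_i}}{\alpha AN}.
\end{equation}
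By \eqref{eq:g} we have $r_i\lambda_{j_i}=\rho_iu_i^{1-A}e^{u_i-k_i}$. Hence $(\mathbf z,\boldsymbol\rho)\in S(\mathbf k,T,Q^{-K})$ for every $T\ge Q^{K'+C+1}$. Also $(\mathbf j,\mathbf r)\in[-T_0,T_0]^{2m}$, where $T_0=Q^{A+C}$.

The preimages in this box of the sets $S(\mathbf k,T,\delta)$ belong to one definable family, with parameters $s,\boldsymbol\kappa,\mathbf k,T_0,T,\delta$. Lemma \ref{lem:chain} sorts their integer points into $O(Q^{\vep/4})$ classes, joined by chains of at most $T_0^{K_1}$ $d$-arcs. It is essential here that $d$ and $K_1$ do not depend on $T$ or $\delta$. The map \eqref{eq:change} takes $d$-arcs to $d$-arcs.

Let $K_2$ be the exponent of Lemma \ref{lem:pairs} for $C$ and $\vep/4$. First choose $T=T_0^{K_1}Q^{K_2+K'+C+1}$. Then choose $K$ so large that Lemma \ref{lem:quant} applies to $S(\mathbf k,T,Q^{-K})$. On each class $u(s-j_1)-u(s-j_2)$ now varies by at most $T_0^{K_1}/T\le Q^{-K_2}$. By Lemma \ref{lem:pairs}, the violations in one class involve $O(Q^{\vep/4})$ values of $j_1$. Adding all these values to $B'$ gives a set $B$ of size $O(Q^{\vep/2}(\log Q)^m)$ that meets every violation.
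\end{proof}

\section{Counting in a Short Arc}\label{s:count}

\begin{proof}[Proof of \eqref{eq:main}]
We also allow $m=1$, with $f=1=\int f$; then $N|J|R^{(1)}$ counts the points in $J$. Fix $m$, $f$ and $0<\vep<1$, and let $f$ be supported in $[-b,b]^{m-1}$. Put
\[
 p=\lceil2mA/\vep\rceil,\qquad X=A(m+1)\log Q,\qquad C_1=A(2m+3).
\]
Then $\lambda_j\ge Q^{-C_1}$ for $0\le j\le MX$. Apply Proposition \ref{prop:every} with length $p$, with $C=2C_1+2$, and with $\vep/(2m)$. Call its exponent $K_0$, and put $K=K_0+(p+1)(C_1+1)+A$.

Since $N|J|R^{(m)}$ is additive in $J$, we may assume that $J=[s,s+W/N)$ with $s\in[H-1,H]$ and $Q^K\le W\le2Q^K$. Then $WR^{(m)}$ is the sum of $f(t_2-t_1,\dots,t_m-t_1)$ over points $t_i$ of distinct laps, with $t_1\in[0,W)$. Let $B$ be the set attached to $s$. Call $\cL_j$ \emph{good} if $1\le j\le MX$ and $j\notin B$. Call the other laps with $-1\le j\le MX$ \emph{exceptional}. There are $O(Q^{\vep/(2m)})$ of those.

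\emph{Good laps.} Let $1\le l\le p$, let $j_1,\dots,j_l$ index distinct good laps, and write $\mu_i=\lambda_{j_i}$ and $g_i=g(s-j_i)$. We claim that for fixed $F\in C_c^\infty(\R^{l-1})$ and any interval $I\subseteq[-2W,2W]$ with $|I|\ge W$,
\begin{equation}\label{eq:good}
 \sum_{t_i\in\cL_{j_i},\ t_1\in I}F(t_2-t_1,\dots,t_l-t_1)=|I|\,\mu_1\cdots\mu_l\Big(\int F+O(1/M)\Big).
\end{equation}
The condition $n\le N$ is automatic here, because $j_i\ge1$. By \eqref{eq:taylor} we may replace $t_i$ by $\tau_i=(n_i-g_i)/\mu_i$, at a total cost $O(N^{-1/2})$. The index $n_1$ runs over $\mu_1|I|+O(1)$ consecutive integers. For each $n_1$, Poisson summation in $n_2,\dots,n_l$ gives
\[
 \mu_2\cdots\mu_l\sum_{r_2,\dots,r_l\in\Z}\widehat F(r_2\mu_2,\dots,r_l\mu_l)\,e\Big(-\sum_{i\ge2}r_i(g_i+\mu_i\tau_1)\Big).
\]
The zero frequency gives the main term. By rapid decay, the frequencies with $\max|r_i|>Q^{C_1+1}$ contribute $O(1/M)$ to the inner sum. For each other non-zero frequency, Proposition \ref{prop:every} shows that $\|\sum_{i\ge2}r_i\mu_i/\mu_1\|\ge Q^{-K_0}$, since the nearest integer has modulus at most $Q^C$. So the geometric sum over $n_1$ is $O(Q^{K_0})$. These frequencies contribute $O(\mu_2\cdots\mu_lQ^{K_0+p(C_1+1)})$ in all, and \eqref{eq:good} follows from our choice of $K$.

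By \eqref{eq:lambda}, the sum of $\mu_1\cdots\mu_m$ over distinct good laps is $1+O(Q^\vep/M)$. Hence tuples of good points contribute $W(\int f+O(Q^\vep/M))$.

\emph{Deep laps.} There are $O(H(1+We^{-X}))$ deep points in $[-2W,2W]$. Each belongs to $O(H^{m-1})$ relevant tuples, because an interval of bounded length contains at most one point of each lap. The total is $O(W/M)$.

\emph{Exceptional laps.} Let $Y(t)$ be the number of good points in $[t-2b,t+2b]$. Let $t$ run over the $O(W/M)$ points of one exceptional lap in $[-b,W+b]$. The corresponding intervals are disjoint. So $\sum_tY(t)^p$ is at most the number of $p$-tuples of good points in $[-2W,2W]$ of diameter at most $4b$, with repetitions allowed. This is $O(W)$, by \eqref{eq:good} with $l\le p$ and smooth majorants $F$. H\"older's inequality gives
\[
 \sum_t(1+Y(t))^m\ll(W/M)^{1-m/p}W^{m/p}\ll WQ^{\vep/2}/M .
\]
The number of relevant tuples that contain $t$ and no deep point is $\ll(Q^{\vep/(2m)}+Y(t))^{m-1}$. Summing over $t$ and over the exceptional laps gives $O(WQ^\vep/M)$.
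\end{proof}

Taking $\vep<A-1$ in \eqref{eq:main} shows that (b) implies (a) in Theorem \ref{thm:corr}.

\begin{proof}[Proof of Theorem \ref{thm:gaps}]
It is enough to prove uniform convergence in $L$ along any sequence of pairs $(N,J)$ with $N\to\infty$ and $\log(N|J|)/\log Q\to\infty$. By the case $m=1$ above, $(1+o(1))N|J|$ indices $n$ have $x(n)\in J$. Choose one uniformly, and let $Y$ count the $n'\le N$ with $0<N\langle x(n')-x(n)\rangle\le L$.

Approximate the indicator of $(0,L]^k$ from above and below by smooth functions. Then \eqref{eq:main} shows that the $k$th factorial moment of $Y$ tends to $L^k$. So $Y$ converges in distribution to a Poisson variable of mean $L$. The case $m=2$ also shows that $x(n)$ coincides with another point with probability $o(1)$. Otherwise $d_N(n)\le L$ if and only if $Y\ge1$. Thus $P(N,J,L)\to1-e^{-L}$ for each $L$, and monotonicity makes the convergence uniform.
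\end{proof}

\section{Bounding the Long Relations}\label{s:long}

Call a non-zero integer vector $(r_j)$ \emph{non-resonant} at $s$ if $|\sum_jr_j\lambda_j(s)|\ge N^{-1/10}$. In this section $m$ may grow with $N$, and no constant depends on it.

\subsection{A Single Linear Form}

\begin{lemma}\label{lem:single}
If $c_0$ is small enough, there is $C_0$ with the following property. Let $X\ge1$ and $\Delta:=m\log Q+X\le c_0Q$. Let $j_1,\dots,j_m\in[0,MX]$ be distinct integers, and let $b_i$ be real numbers with $\max|b_i|\ge1$. Then, for $0<\eta\le1$,
\[
 \operatorname{meas}\Big\{s\in[H-1,H]:\Big|\sum_ib_i\lambda_{j_i}(s)\Big|<(\eta/Q)^{C_0\Delta}\Big\}\le\eta .
\]
\end{lemma}

\begin{proof}
We may assume that $\max|b_i|=1$ and $MX\le H/100$. By \eqref{eq:g}, the function
\[
 G(z)=\sum_ib_i\frac{g'(z-j_i)}{g'(z)}
\]
is holomorphic and bounded by $e^{O(\Delta)}$ on $|z-H|\le H/2$. We claim that $\sup_I|G|\ge e^{-O(\Delta)}$, where $I=[0.97H,1.03H]$.

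Take $z_0\in[0.99H,1.01H]$, and put $w=\ell'(z_0)$ and $\kappa(z)=g'(z)e^{-wz}$. On $[H/2,2H]$ we have $-\ell''\asymp Q/H^2$, and $\kappa$ is maximal at $z_0$. Thus $\int_I\kappa\gg\kappa(z_0)$, while $\kappa\le e^{-cQ}\kappa(z_0)$ on the symmetric difference of $I$ and $I-j_i$, for a fixed $c>0$. Since
\[
 \int_IG\kappa=\sum_ib_ie^{-wj_i}\int_{I-j_i}\kappa ,
\]
we obtain
\begin{equation}\label{eq:laplace}
 \Big|\sum_ib_ie^{-wj_i}\Big|\le\sup_I|G|+O(mHe^{-cQ}).
\end{equation}

As $z_0$ varies, $w\asymp1/M$ fills an interval of length $\asymp1/M$. So \eqref{eq:laplace} holds at points $w_0+k\tau$, $0\le k<m$, where $\tau\asymp1/(mM)$. The numbers $y_i=e^{-\tau j_i}\in(0,1]$ are $\tau e^{-\tau MX}$-separated. Choose $i$ with $|b_i|=1$, and combine these $m$ sums using the coefficients of $\prod_{i'\ne i}(y-y_{i'})$. The moduli of the coefficients add up to at most $2^m$. Hence one of the sums has modulus at least
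\[
 2^{-m}e^{-w_0MX}\big(\tau e^{-\tau MX}\big)^{m-1}\ge e^{-O(\Delta)} .
\]
For small $c_0$ this exceeds twice the error in \eqref{eq:laplace}, which proves the claim.

Now apply Lemma \ref{lem:cartan} at a point where $\sup_I|G|$ is attained, with $\rho=H/25$ and with $\eta/H$ in place of $\eta$. As $\sum_ib_i\lambda_{j_i}(s)=\lambda_0(s)G(s)$ and $\lambda_0\asymp1/M$, the lemma follows.
\end{proof}

\begin{corollary}\label{cor:sparse}
Fix $C\ge1$. For all $s\in[H-1,H]$ outside a set of measure at most $Q^{-C}$, every non-zero integer vector $(r_j)_{0\le j\le CM\log Q}$ with $|r_j|\le Q^C$ and at most $Q^{1/3}$ non-zero entries is non-resonant.
\end{corollary}

\begin{proof}
There are $\exp(O(Q^{1/3}\log Q))$ such vectors. Apply Lemma \ref{lem:single} to each, with $\eta$ equal to $Q^{-C}$ divided by their number. The resulting lower bound is $\exp(-O(Q^{2/3}\log^2Q))\ge N^{-1/10}$.
\end{proof}

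This union bound cannot reach lengths beyond $Q^{1/2}$. The rest of the section removes that restriction for Theorem \ref{thm:max}.

\subsection{Growth on Subspaces}

For a subspace $V\subseteq\R^m$, let $\pi_V$ be the orthogonal projection, extended linearly to $\mathbb C^m$. Let $\mathbf f=(f_1,\dots,f_m)$ consist of linearly independent real polynomials of degree at most $n$, where $n\ge1$. Put $P_0:=10^3m^3n$. The next lemma says that, away from a few points, $\pi_{V'}\mathbf f$ grows like a polynomial whose degree is the codimension of $V'$ in $V$.

\begin{lemma}\label{lem:growth}
For each non-zero subspace $V\subseteq\R^m$ there is a set $Z(V)$ of at most $2m^2n$ complex numbers with the following property. Let $s\in\R$, $0<\rho'\le\rho$ and $\operatorname{dist}(s,Z(V))\ge P_0\rho$. Then, for every non-zero subspace $V'\subseteq V$ of codimension $c$ in $V$,
\[
 \sup_{|z-s|\le\rho}|\pi_{V'}\mathbf f(z)|\le4m^2\Big(\frac\rho{\rho'}\Big)^c\sup_{|z-s|\le\rho'}|\pi_{V'}\mathbf f(z)| .
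\]
\end{lemma}

\begin{proof}
Let $\mathbf h=\pi_V\mathbf f$ and $\Omega_j=\mathbf h\wedge\mathbf h'\wedge\dots\wedge\mathbf h^{(j)}$, for $0\le j<\dim V$. The values of $\mathbf h$ span $V$, so each $\Omega_j$ is a non-zero polynomial of degree at most $mn$. Let $Z(V)$ consist of the complex zeros of the polynomials that equal $|\Omega_j|^2$ on $\R$.

On $\R$ we can write $|\Omega_j|=|E_j|$, where $E_j$ is a scalar polynomial of the same degree whose zeros lie in $Z(V)$ and in the closed lower half-plane. The maximum principle gives $|\Omega_j|\le|E_j|$ in the upper half-plane. By this and by reflection, $|\Omega_j(z)|\le e|\Omega_j(s)|$ for $|z-s|\le P_0\rho/(mn)$. The Schwarz lemma now gives
\begin{equation}\label{eq:omega}
 |\Omega_j(z)-\Omega_j(s)|\le\frac{|\Omega_j(s)|}{250m^2}\qquad\text{for }|z-s|\le\rho .
\end{equation}

Let $\mathbf e_0,\mathbf e_1,\dots$ be the orthonormal basis of $V$ obtained from $\mathbf h(s),\mathbf h'(s),\dots$ by Gram--Schmidt. Write $\mathbf h=\sum h_j\mathbf e_j$, so that $h_j(z)=a_j(z-s)^j+\cdots$ with $a_j>0$. The Wronskian $\cW_j=\cW(h_0,\dots,h_j)$ is the component of $\Omega_j$ along $\mathbf e_0\wedge\dots\wedge\mathbf e_j$, and $\cW_j(s)=|\Omega_j(s)|$. By \eqref{eq:omega}, its relative variation on $|z-s|\le\rho$ is at most $1/(250m^2)$.

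We use the classical factorization by Wronskians (see \cite{Polya}). Put $\cW_{-1}=\cW_{-2}=1$ and $w_i=\cW_i\cW_{i-2}/\cW_{i-1}^2$. For fixed $j$, let $\psi_i=\cW(h_0,\dots,h_{i-1},h_j)/\cW_i$. Then $\psi_0=h_j/w_0$ and $\psi_j=1$. For $i<j$ we have $\psi_i(s)=0$, and Jacobi's identity gives $\psi_i'=w_{i+1}\psi_{i+1}$. Hence
\[
 h_j(z)=w_0(z)\int_s^zw_1(z_1)\int_s^{z_1}\cdots\int_s^{z_{j-1}}w_j(z_j)\rd z_j\cdots\mathrm dz_1 .
\]
Each $w_i$ has relative variation at most $1/(50m^2)$. Integrating along segments, we find
\begin{equation}\label{eq:frenet}
 h_j(z)=a_j(z-s)^j(1+\vep_j(z)),\qquad |\vep_j(z)|\le\frac1{2m}\quad\text{for }|z-s|\le\rho .
\end{equation}
Moreover, for $j+1<\dim V$, the component of $\Omega_j'(s)$ along $\mathbf e_0\wedge\dots\wedge\mathbf e_{j-1}\wedge\mathbf e_{j+1}$ is $(j+1)(a_{j+1}/a_j)|\Omega_j(s)|$. By \eqref{eq:omega} and Cauchy's inequality, $a_j\rho^j$ is therefore decreasing in $j$.

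For $0<\varrho\le\rho$, put $\mu(\varrho)=\max_ja_j\varrho^j|\pi_{V'}\mathbf e_j|$. Apply Cauchy's inequality to $\sum_ja_j(z-s)^j\pi_{V'}\mathbf e_j$ and use \eqref{eq:frenet}. This gives
\[
 \tfrac12\mu(\varrho)\le\sup_{|z-s|\le\varrho}|\pi_{V'}\mathbf f|\le2m\,\mu(\varrho).
\]
Since $\sum_{j\le c}|\pi_{V'}\mathbf e_j|^2\ge1$, some $j\le c$ has $|\pi_{V'}\mathbf e_j|\ge1/m$. By monotonicity, the terms with $j>c$ in $\mu(\rho)$ are at most $m$ times the term with this $j$. Thus $\mu(\rho)\le m(\rho/\rho')^c\mu(\rho')$, and the lemma follows.
\end{proof}

\subsection{Non-divergence in High Dimension}

We keep $\mathbf f$ as above and write $F_{\mathbf r}=\sum r_if_i$. As in \cite{KM}, we follow covolumes of sublattices across scales. Lemma \ref{lem:growth} lets us charge each change of scale to a change of dimension, rather than to the degree.

\begin{proposition}\label{prop:nondiv}
Let $R\ge1$ and $\delta>0$, and let $\Lambda\ge8m^3R$ be an integer. Suppose that $\sup_I|F_{\mathbf r}|\ge\delta$ for every $\mathbf r\in\Z^m$ with $0<|\mathbf r|\le R$ and every interval $I\subseteq[0,1]$ of length $1/\Lambda$. Then the set $\mathcal B$ of $s\in[0,1]$ at which $|F_{\mathbf r}(s)|<\delta\Lambda^{-8m}$ for some such $\mathbf r$ has measure $O(m^7n^2/\Lambda)$. The implied constant is absolute.
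\end{proposition}

\begin{proof}
Consider the tree of $\Lambda$-adic subintervals of $[0,1]$, with leaves of length $\Lambda^{-m-2}$. Let $D(I)$ be the closed disc of radius $|I|$ about the midpoint of $I$. Working upwards from the leaves, we discard some intervals, declare some others \emph{alive}, and give each live interval $I$ a non-zero rational subspace $V(I)$.

Discard the leaves $I$ whose midpoint is within $10n|I|$ of a complex zero of some $F_{\mathbf r}$ with $0<|\mathbf r|\le R$. Their total length is $O(n^2(3R)^m\Lambda^{-m-2})=O(n^2/\Lambda)$. For any other leaf, each $|F_{\mathbf r}|$ varies by a factor of at most $2$ on $D(I)$. Such a leaf is alive if it meets $\mathcal B$. In that case choose $\mathbf r$ with $\sup_{D(I)}|F_{\mathbf r}|\le2\delta\Lambda^{-8m}$, and put $V(I)=\R\mathbf r$.

Given an interval $I$ that is not a leaf, start with its live children. Let $V$ be the sum of their subspaces, and discard each child $I'$ whose midpoint is within $3P_0|I'|$ of $Z(V)$. Repeat this with the remaining children until nothing changes. If any remain, we call them \emph{retained}, declare $I$ alive, and let $V(I)$ be the final $V$. At most $m$ different non-zero spaces $V$ occur, so $O(m^3nP_0)$ children of $I$ are discarded.

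Over all levels, the discarded intervals have total length $O(m^7n^2/\Lambda)$. If they do not cover $\mathcal B$, then $[0,1]$ is alive. We show that this is impossible.

For a rational subspace $V$, let $\Ht(V)\ge1$ be the covolume of $V\cap\Z^m$ in $V$. For a live interval put
\[
 d(I)=\dim V(I),\qquad \nu(I)=\Ht(V(I))\sup_{D(I)}|\pi_{V(I)}\mathbf f| .
\]
On a live leaf, $\nu\le2\delta\Lambda^{-8m}$. We claim that if $I$ is a retained child of $I^+$ and is not a leaf, then it has a retained child $I'$ with
\begin{equation}\label{eq:step}
 \nu(I)\le\Lambda^{1+2(d(I^+)-d(I'))}\nu(I').
\end{equation}

Let the supremum in $\nu(I)$ be attained at $z$, and put $\mathbf y=\mathbf f(z)$. Choose the retained child $I'$ for which $\mu=|\pi_{V(I')}\mathbf y|$ is largest, and put $c=d(I)-d(I')<m$. Let $\mathbf w$ be the wedge product of a basis of $V(I')\cap\Z^m$. Extend that basis to a real basis of $V(I)$ by integer vectors $\mathbf r_1,\dots,\mathbf r_c$ of length at most $R$, each lying in the subspace of some retained child. Then $|\mathbf r_i\cdot\mathbf y|\le R\mu$.

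The multivector $\mathbf w'=\mathbf w\wedge\mathbf r_1\wedge\dots\wedge\mathbf r_c$ has norm at least $\Ht(V(I))$. Its contraction with $\mathbf y$ has norm $|\mathbf w'||\pi_{V(I)}\mathbf y|$. The Leibniz rule for contractions therefore gives
\[
 \nu(I)\le(c+1)R^c\Ht(V(I'))\,\mu .
\]
As $I$ is retained, Lemma \ref{lem:growth} applies to $V(I')\subseteq V(I^+)$ at the midpoint of $I'$, with $\rho=2|I|$ and $\rho'=|I'|$. It gives $\Ht(V(I'))\mu\le4m^2(2\Lambda)^{d(I^+)-d(I')}\nu(I')$. Since $c\le d(I^+)-d(I')$ and $\Lambda\ge8m^3R$, we obtain \eqref{eq:step}.

Suppose that $I_0=[0,1]$ is alive, with a retained child $I_1$. Iterating \eqref{eq:step} produces a chain $I_1\supset\dots\supset I_{m+2}$. The sum of $d(I_{k-1})-d(I_{k+1})$ over $1\le k\le m+1$ telescopes and is at most $2m$. Hence $\nu(I_1)\le2\delta\Lambda^{5m+1-8m}$. The vector $\mathbf r$ chosen at the leaf $I_{m+2}$ lies in $V(I_1)$, so $\sup_{I_1}|F_{\mathbf r}|\le R\nu(I_1)<\delta$. This contradicts the hypothesis.
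\end{proof}

\begin{corollary}\label{cor:dense}
Let $1<A<2$ and fix $C\ge1$. Let $\mathcal J$ be a set of at most $2M\log Q$ integers in $[0,M^2\log^3Q]$. For all $s\in[H-1,H]$ outside a set of measure at most $Q^{-C}$, every non-zero integer vector $(r_j)_{j\in\mathcal J}$ with $|r_j|\le Q^C$ is non-resonant.
\end{corollary}

\begin{proof}
Put $m=|\mathcal J|$ and $n=\lceil Q\rceil$. The function $z\mapsto\lambda_j(H-1+z)$ is holomorphic and bounded on $|z|\le10$. So its Taylor polynomial $f_j$ of degree $n$ approximates it on $[0,1]$ to within $N^{-2}$. Let $R=mQ^C$, and let $\Lambda$ be the integer part of a large fixed power of $Q$.

Apply Lemma \ref{lem:single} with $X=M\log^3Q$ and $\eta=1/(2\Lambda)$. Since $A<2$, we get $\delta=\exp(-O(M\log^4Q))=N^{-o(1)}$ such that $\sup_I|\sum b_jf_j|\ge\delta\max|b_j|$ for all real $b_j$ and all intervals $I\subseteq[0,1]$ of length $1/\Lambda$. In particular the $f_j$ are linearly independent. Proposition \ref{prop:nondiv} now gives the result, because $\delta\Lambda^{-8m}=N^{-o(1)}$.
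\end{proof}

\section{Proof of Theorems \ref{thm:corr}, \ref{thm:rate} and \ref{thm:max}}\label{s:final}

Put $W=N^{1/3}$, and let $H-1\le s\le H-2W/N$. Write $\xi_j(t)=g(s-j+t/N)$, and let $\E$ denote the average over $t\in[0,W]$. Laps with $j<0$ do not meet $(0,2W]$. For $0\le j\le MX$, a point $t$ of this interval lies in $\cL_j$ exactly when $\xi_j(t)\in\Z$.

Let $\Psi$ be a trigonometric polynomial in these $\xi_j$. Suppose that its degree and the sum of the moduli of its coefficients are $N^{o(1)}$, and that its non-zero frequencies are non-resonant at $s$. Linearizing by \eqref{eq:taylor} and integrating each term gives
\begin{equation}\label{eq:weyl}
 \E\Psi=(\text{constant term of }\Psi)+O(N^{-1/5}).
\end{equation}

Let $\mathcal F(y)=\sum_{|r|<R}(1-|r|/R)e(ry)$ be the Fej\'er kernel, where $R\le Q^{O(1)}$ is a positive integer. It satisfies $0\le\mathcal F\le R$ and $\int_0^1\mathcal F(y)\sin^2(\pi y)\rd y=1/(2R)$. As in Bohr and Jessen's proof of Kronecker's theorem \cite{BJ}, we use the weight
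\[
 \Pi(t)=\prod_{0\le j<k}\mathcal F(\xi_j(t)-\theta).
\]
Suppose that $R^k=N^{o(1)}$, and that all non-zero $(r_j)_{j<k}$ with $|r_j|\le R$ are non-resonant. Applying \eqref{eq:weyl} to $\Pi$ and to $\Pi\sin^2(\pi(\xi_j-\theta))$ gives, for $\sigma>0$,
\begin{equation}\label{eq:kron}
 \E\Pi=1+o(1),\qquad \E\Big[\Pi\cdot\mathbf 1\Big(\max_{j<k}\|\xi_j-\theta\|\ge\sigma\Big)\Big]\ll\frac k{R\sigma^2}.
\end{equation}

\subsection{Necessity of the Threshold}\label{ss:nec}

\begin{proof}[Proof of Theorem \ref{thm:corr}]
It remains to show that (a) implies (b). Take $k=\lfloor\min(M,Q^{1/3})\rfloor$, $\theta=0$, $\sigma=1/(40M)$ and $R=\lceil Q^{3A}\rceil$. Corollary \ref{cor:sparse} provides an $s$ for which \eqref{eq:kron} holds. As $k/(R\sigma^2)\to0$, some $t$ has $\|\xi_j(t)\|<\sigma$ for all $j<k$.

By \eqref{eq:lambda} with $X=1$ we have $\sigma\le\lambda_j/5$. So each of these $k$ laps has a point within $1/4$ of $t$. In other words, an arc of length $1/(2N)$ contains $k$ of the points $x(n)$, $n\le N$.

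Let $J$ have length $W_N/N$ and contain this arc. If $f\ge0$, and $f\ge1$ on $[-1,1]^{m-1}$, then $R^{(m)}(N,J,f)\ge(k-m)^m/W_N$. If (b) fails, then $W_N\le Q^K$ for some $K$ and infinitely many $N$. Since $k\gg Q^c$ for some $c>0$, the correlations of order $m>K/c$ are unbounded, and (a) fails.
\end{proof}

The same arc gives $P(N,J,1)\ge2$ whenever $1\le N|J|\le k/3$. So Theorem \ref{thm:gaps} cannot hold with an arbitrarily small $K$.

\subsection{The Second Term}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Fix a large $C$, and put $X=C\log Q$, $R=\lfloor Q^C\rfloor$ and $L_0=2A\log Q$. Sums and products over $j$ run over $0\le j\le MX$. Let $E_N(L)$ be the measure of the $s\in\T$ for which $(s,s+L/N]$ contains no $x(n)$ with $n\le N$. We first show that
\begin{equation}\label{eq:void}
 E_N(L)=E(L)+O(Q^{-4A}),\qquad\text{where }E(L):=\int_{H-1}^H\prod_j(1-L\lambda_j(s))\rd s ,
\end{equation}
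uniformly for $0\le L\le L_0+1$.

By Fubini's theorem, $E_N(L)$ is the integral over $s$ of the proportion of $t\in[0,W]$ for which no lap meets $(t,t+L]$. Ignoring the deep laps costs $O(Le^{-X})$. Ignoring $s>H-Q^{-C}$ and the exceptional set of Corollary \ref{cor:sparse} costs $O(Q^{-C})$.

Fix one of the remaining $s$. The lap $\cL_j$ meets $(t,t+L]$ exactly when $(\xi_j(t),\xi_j(t+L)]$ contains an integer. This interval has length $L\lambda_j+O(N^{-1/3})$. Let $\chi_j$ be the convolution on $\T$ of $\mathcal F$ with the indicator of $[-L\lambda_j,0)$. Then $0\le\chi_j\le1$, its mean is $L\lambda_j$, and it is within $O(R^{-1/2})$ of that indicator in $L^1(\T)$. By \eqref{eq:taylor}, and since $\lambda_jW\ge N^{1/4}$, the proportion in question is
\[
 \E\prod_j(1-\chi_j(\xi_j))+O(MXR^{-1/2}).
\]

Let $\mathfrak s_l$ be the $l$th elementary symmetric polynomial, and put $k=\lfloor Q^{1/3}\rfloor$. For $y_j\in[0,1]$, Bonferroni's inequalities give
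\[
 \Big|\prod_j(1-y_j)-\sum_{l<k}(-1)^l\mathfrak s_l(\mathbf y)\Big|\le\mathfrak s_k(\mathbf y).
\]
Apply this to $y_j=\chi_j(\xi_j)$ and to $y_j=L\lambda_j$. By \eqref{eq:weyl}, for $l\le k$ the average of $\mathfrak s_l$ in the first case equals its value in the second, up to $O(N^{-1/5})$. In the second case $\mathfrak s_k\le(2L)^k/k!$, which is negligible. This proves \eqref{eq:void} for large $C$.

Next, $E_N(L)=N^{-1}\sum_n\max(d_N(n)-L,0)$. Hence, for $0<h\le L$,
\[
 \frac{E_N(L)-E_N(L+h)}h\le1-P(N,\T,L)\le\frac{E_N(L-h)-E_N(L)}h .
\]
Take $h=Q^{-2A}$. As $E''\ll1$ on $[0,L_0+1]$, we get $1-P(N,\T,L)=-E'(L)+O(h)$ for $h\le L\le L_0$.

Write $\sum_j\lambda_j=1+\beta_1$ and $\sum_j\lambda_j^2=\beta_2$. Both $\beta_i$ are $O(1/M)$ by \eqref{eq:lambda}. The integrand of $-E'(L)$ is
\[
 \prod_j(1-L\lambda_j)\sum_j\frac{\lambda_j}{1-L\lambda_j}
 =e^{-L}\Big(1+(1-L)\beta_1+\Big(L-\frac{L^2}2\Big)\beta_2+O\Big(\frac{(1+L)^4}{M^2}\Big)\Big).
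\]
Put $N'=g(H-\lfloor MX\rfloor-1)$, which lies in $[Ne^{-2X},Ne^{-X}]$. Then
\[
 \int_{H-1}^H\beta_1\rd s=-\frac{N'}N,\qquad \int_{H-1}^H\beta_2\rd s=\frac1{N^2}\int_{N'}^N\frac{y\rd y}{\alpha A(\log y)^{A-1}}=\frac{1+O(1/Q)}{2M}.
\]
This proves the theorem for $h\le L\le L_0$. The ranges $L<h$ and $L>L_0$ follow by monotonicity, since $h=e^{-L_0}\ll M^{-2}$.
\end{proof}

\subsection{The Largest Gap}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Now $M=o(Q)$. By \eqref{eq:g}, $\ell'(y)=(1+O(1/Q))/M$ for $y=H+O(1)$. Thus, for $y=H-1+O(1/M)$,
\begin{equation}\label{eq:spacing}
 N/g'(y)=Me^{\ell(H)-\ell(y)}=M+1+O(1/M).
\end{equation}
Put $n_0=\lfloor g(H-1)\rfloor$. The intervals $[\omega(n),\omega(n+1)]$ with $n_0\le n<N$ cover the circle. So every $d_N(n)$ is at most $N\omega'(n_0)$, and \eqref{eq:spacing} gives the upper bound.

For the lower bound take
\[
 k=\lceil M\log Q\rceil,\qquad X=M\log^3Q,\qquad \theta=\sigma=\frac1{8M^2},\qquad R=\lceil Q^6\rceil .
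\]
Apply Corollary \ref{cor:dense}, with $C=7$, to each set $\{0,\dots,k-1\}\cup\{j\}$ with $k\le j\le MX$. There are fewer than $Q^2$ such sets. By Markov's inequality, the deep laps have at most $Q^2We^{-X}$ points in $[0,2W]$, for all $s$ outside a set of measure $O(Q^{-2})$. So we can choose $s\in[H-1,H-1+1/M]$ outside all these exceptional sets.

Put $L=1/\lambda_0-1/M$, which is $M+1+O(1/M)$ by \eqref{eq:spacing}. Give $[0,W]$ the measure $\Pi(t)\rd t/W$, of total mass $1+o(1)$. We show that the $t$ for which some lap meets $(t,t+L]$ have mass $o(1)$.

Let $j<k$. Then $L\lambda_j\le1-\lambda_0/M\le1-4\sigma$, so $\xi_j(t+L)-\xi_j(t)\le1-3\sigma$. Hence $\cL_j$ misses $(t,t+L]$ whenever $\|\xi_j(t)-\sigma\|<\sigma$. By \eqref{eq:kron}, these laps account for mass $O(kM^4/R)=o(1)$.

Let $k\le j\le MX$. If $\cL_j$ meets $(t,t+L]$, then $\|\xi_j(t)\|\le\sigma_j:=L\lambda_j+1/R$. A suitable multiple of the Fej\'er kernel of order $\lfloor1/(2\sigma_j)\rfloor\le R$ majorizes the indicator of $\|y\|\le\sigma_j$ and has mean $O(\sigma_j)$. Multiply it by $\Pi$ and apply \eqref{eq:weyl}. By \eqref{eq:lambda}, these laps account for mass
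\[
 \ll\sum_{k\le j\le MX}\Big(e^{-j/M}+\frac1R\Big)\ll\frac MQ+\frac{Q^2}R=o(1).
\]

Finally, since $\Pi\le R^k$, the deep laps account for mass at most $R^kLQ^2e^{-X}$. This is $o(1)$, because $k\log R\ll M\log^2Q$.

Hence some interval $(t,t+L]$ meets no lap, and $\max_{n\le N}d_N(n)\ge L$.
\end{proof}

\end{document}
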